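\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Adm}{\mathfrak{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{Sharp growth conditions for the ergodic problem of contact Hamilton-Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang, Wang and Yan \cite{WWY} proved that, on a closed connected manifold, the equation
\[
H(x,u(x),u_x(x))=c
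\]
has a viscosity solution for some constant $c$ if $H$ is Tonelli in $p$ and uniformly Lipschitz in $u$. We consider Hamiltonians which are only continuous and coercive, and obtain three results: 1. A solution exists under an Osgood condition at $u=+\infty$, and this condition characterizes the radial lower bounds on $H$ which guarantee existence. 2. If the condition also holds at $u=-\infty$, then any subsolution and supersolution, ordered or not, yield a solution. The admissible constants $c$ form an interval, and one connected branch of solutions realizes all of them. 3. Without a growth condition, the sets of admissible constants are exactly the $F_\sigma$ subsets of $\R$, the empty set included, even among Hamiltonians which are uniformly Lipschitz in $u$.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $M$ is a compact connected Riemannian manifold of positive dimension without boundary, and $\ell$ is its diameter. Given a contact Hamiltonian $H=H(x,u,p)$, where $(x,p)\in T^*M$ and $u\in\R$, the ergodic problem asks for a function $u\in C(M,\R)$ and a constant $c$ such that
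\begin{equation}\label{shj}
H(x,u,u_x)=c,\quad x\in M,
\end{equation}
in the viscosity sense. Such a constant is called \emph{admissible}, and $\Adm(H)$ denotes the set of admissible constants.

This paper has three goals: \emph{1)} to solve (\ref{shj}) with no convexity or superlinearity in $p$ and no Lipschitz or monotonicity condition in $u$; \emph{2)} to describe $\Adm(H)$ in the same generality; \emph{3)} to determine exactly which growth conditions these conclusions require.

Our standing assumptions are:
\begin{itemize}
\item[\textbf{(A1)}] Continuity: $H$ is continuous on $T^*M\times\R$;
\item[\textbf{(A2)}] Coercivity: $H(x,u,p)\to+\infty$ as $\|p\|\to+\infty$, uniformly for $x\in M$ and $u$ in bounded sets.
\end{itemize}
Growth will be measured by the largest slope which the equation allows at height $u$. Put
\[
G_c(u)=\max\{\|p\| : (x,p)\in T^*M,\ H(x,u,p)\le c\},\qquad
I_c(a,b)=\int_a^b\frac{du}{G_c(u)},
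\]
with the conventions $\max\emptyset=0$ and $1/0=+\infty$. The following conditions are imposed only where stated:
\begin{itemize}
\item[\textbf{(O$_+$)}] Osgood condition at $+\infty$: $I_c(\theta,+\infty)=+\infty$ for all $c,\theta\in\R$;
\item[\textbf{(O$_-$)}] Osgood condition at $-\infty$: $I_c(-\infty,\theta)=+\infty$ for all $c,\theta\in\R$.
\end{itemize}

Our starting point is the following result, which Wang, Wang and Yan derived from their implicit variational principle.

\begin{proposition}[{\cite[Theorem 1.5]{WWY}}]\label{old}
If $H$ is of class $C^3$, $\partial^2H/\partial p^2$ is positive definite, $H$ is superlinear in $p$ and $\partial H/\partial u$ is bounded, then $\Adm(H)\neq\emptyset$.
\end{proposition}

Solutions are always understood in the sense of Crandall and Lions \cite{CL}.

\begin{definition}[Viscosity solution]
Let $\Omega\subset M$ be open. A continuous function $u:\Omega\to\R$ is a subsolution (resp.\ supersolution) at level $c$ in $\Omega$ if
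\[
H(x,u(x),\phi_x(x))\le c\quad(\text{resp. }\ge c)
\]
whenever $\phi$ is $C^1$ and $u-\phi$ has a local maximum (resp.\ minimum) at $x\in\Omega$. A solution has both properties. When $\Omega$ is not mentioned, $\Omega=M$.
\end{definition}

We begin with existence. Let $m(\theta)=\max_{x\in M}H(x,\theta,0)$.

\begin{theorem}\label{thE}
Let $\theta\in\R$.
\begin{itemize}
\item[(i)] There are $c\le m(\theta)$ and a continuous function $u:M\to[\theta,+\infty]$ with $\min u=\theta$ which is a solution at level $c$ in the open set $\{u<+\infty\}$.
\item[(ii)] One can take $u$ finite everywhere, so that $c\in\Adm(H)$, provided that
\begin{equation}\label{quant}
I_{m(\theta)}(\theta,+\infty)>\ell .
\end{equation}
In particular, under (O$_+$) every real number is the minimum of a solution of (\ref{shj}) at some level.
\item[(iii)] Condition (\ref{quant}) is sharp. There is a Hamiltonian satisfying (A1) and (A2), convex in $p$, with $I_{m(\theta)}(\theta,+\infty)=\ell$ for every $\theta$ and $\Adm(H)=\emptyset$.
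\end{itemize}
\end{theorem}

Thus blow-up to $+\infty$ is the only obstruction to solving (\ref{shj}). To describe the admissible set, write $D^+$ and $D^-$ for the super- and subdifferential, and let
\[
c_l=\inf_{\varphi\in C(M,\R)}\ \sup_{\substack{x\in M\\ p\in D^+\varphi(x)}}H(x,\varphi(x),p),\qquad
c_r=\sup_{\psi\in C(M,\R)}\ \inf_{\substack{x\in M\\ p\in D^-\psi(x)}}H(x,\psi(x),p).
\]

\begin{theorem}\label{thS}
Assume (O$_+$) and (O$_-$).
\begin{itemize}
\item[(i)] A constant $c$ is admissible if and only if there are a subsolution and a supersolution at level $c$. No order between them is required.
\item[(ii)] $\Adm(H)$ is a nonempty interval, and $(c_l,c_r)\subset\Adm(H)\subset[c_l,c_r]$.
\item[(iii)] There is a connected set $\cB\subset C(M,\R)\times\R$ of solutions $(u,c)$ on which $\min u$ takes every real value and $c$ takes every admissible value.
\end{itemize}
\end{theorem}

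An individual Hamiltonian may have solutions without satisfying (O$_+$). The next theorem shows that, as conditions on a lower bound for $H$, our hypotheses are exact. Call a continuous function $h:\R\times[0,+\infty)\to\R$ a \emph{profile} if $h(u,r)$ is nondecreasing in $r$ and tends to $+\infty$ with $r$, locally uniformly in $u$. Let $\cH(h)$ be the class of continuous Hamiltonians with $H(x,u,p)\ge h(u,\|p\|)$. We say that $h$ satisfies (O$_\pm$) if the Hamiltonian $h(u,\|p\|)$ does.

\begin{theorem}\label{thO}
Let $h$ be a profile.
\begin{itemize}
\item[(i)] $\Adm(H)\ne\emptyset$ for every $H\in\cH(h)$ if and only if $h$ satisfies (O$_+$).
\item[(ii)] $\Adm(H)$ is connected for every $H\in\cH(h)$ if and only if either $h$ satisfies both (O$_+$) and (O$_-$), or $\sup_{u\ge0}h(u,0)=+\infty$.
\end{itemize}
Both equivalences remain true if $H$ is also required to be convex and superlinear in $p$.
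\end{theorem}

One might hope that coercivity suffices at least when $H$ is Lipschitz in $u$. In fact the admissible set is then as arbitrary as it can be.

\begin{theorem}\label{thF}
Under (A1) and (A2), $\Adm(H)$ is an $F_\sigma$ set. Conversely, every $F_\sigma$ subset of $\R$, including $\emptyset$, equals $\Adm(H)$ for some $H$ which satisfies (A1) and (A2) and is uniformly Lipschitz in $u$.
\end{theorem}

For Lipschitz dependence on $u$, the threshold lies slightly below linear growth in $p$.

\begin{corollary}\label{corL}
Let $\beta$ be an increasing homeomorphism of $[0,+\infty)$. If
\begin{equation}\label{beta}
\int_1^{+\infty}\frac{\beta(r)}{r^2}\,dr=+\infty,
\end{equation}
then every continuous $H$ with $H\ge\beta(\|p\|)-C(1+|u|)$ for some $C>0$ satisfies (O$_+$) and (O$_-$). If (\ref{beta}) fails, then for each $\lambda>0$ there is a continuous $H$, $\lambda$-Lipschitz in $u$, such that $H(x,0,p)-\beta(\|p\|)$ is bounded and $\Adm(H)=\emptyset$.
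\end{corollary}

For Hamiltonians independent of $u$, the ergodic problem on the torus was solved under (A1) and (A2) by Lions, Papanicolaou and Varadhan \cite{LPV}. The closest earlier results in the contact case are the following. Jing, Mitake and Tran \cite{JMT} removed convexity and smoothness from Proposition \ref{old} on the torus, keeping superlinearity and the uniform Lipschitz condition. For merely coercive $H$ they assumed an ordered subsolution and supersolution. Under the hypotheses of Proposition \ref{old}, K.~Wang and Yan \cite{WY} proved that $\Adm(H)$ is an interval, gave min-max formulas for its endpoints, and found a solvability criterion, in terms of the solution semigroup, which needs no ordering. Ni, L.~Wang and Yan \cite{NWY} obtained that criterion for continuous, convex and coercive Hamiltonians which are uniformly Lipschitz in $u$.

The superlinear Hamiltonians of \cite{WWY,JMT,WY} and the convex ones of \cite{NWY} all fall under Corollary \ref{corL} with $\beta$ linear. For convex superlinear $H$ which is nondecreasing in $u$, an interval of admissible constants is described by Liu, Tu and Zhang \cite{LTZ}. An Osgood condition was used by L.~Wang and Yan \cite{WYo} for a different purpose, the variational principle for the evolutionary equation. We do not study the evolutionary equation here, and the semigroup results of \cite{WWY} are neither used nor extended.

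Our method is topological. We truncate the fixed point operator of \cite{JMT}, treat $\min u$ as a parameter, and follow a branch of solutions until it touches a given subsolution or supersolution. The idea of using a continuum of solutions to handle unordered sub- and supersolutions comes from resonant elliptic problems; see Amann, Ambrosetti and Mancini \cite{AAM}.

Section 2 contains the a priori estimates, and Section 3 constructs the branch. Section 4 proves the existence statements of Theorem \ref{thE}. Section 5 proves Theorem \ref{thS}, a quantitative version of it at a single level, and a multiplicity result. Section 6 contains the counterexamples and completes the remaining proofs. A topological lemma is proved in the Appendix.

\medskip
\noindent\textbf{Notations}.
\begin{itemize}
\item $d$ is the Riemannian distance, $\|\cdot\|$ the norm on cotangent spaces, and $\|\cdot\|_0$ the supremum norm.
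\item $\cS\subset C(M,\R)\times\R$ is the set of pairs $(u,c)$ such that $u$ is a solution at level $c$.
\item A continuum is a nonempty compact connected metric space.
\end{itemize}

\section{Preliminaries}

\noindent\emph{Viscosity solutions}.

We use the following standard facts; see \cite{Ba,Is}.
\begin{itemize}
\item[(V1)] Solutions are stable under locally uniform convergence of the functions and of the Hamiltonians.
\item[(V2)] Let $s>0$. A continuous function is a subsolution of $\|v_x\|=s$ in $\Omega$ if and only if it is $s$-Lipschitz along every unit speed curve in $\Omega$.
\item[(V3)] Sub- and supersolutions transform by the chain rule under a substitution $v=\Phi(u)-w(x)$, where $\Phi$ and $w$ are $C^1$ and $\Phi'>0$.
\item[(V4)] If $H_0:T^*M\to\R$ is continuous and coercive, then $v+H_0(x,v_x)=0$ has a unique solution, and $\|v\|_0\le\max_x|H_0(x,0)|$.
\end{itemize}

\begin{lemma}\label{point}
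If $u$ is a subsolution at level $c$ in $\Omega$, then $\min_pH(x,u(x),p)\le c$ for every $x\in\Omega$.
\end{lemma}

\begin{proof}
Maximize $u(y)-|y-x|^2/\varepsilon$ over a small closed coordinate ball centered at $x$. As $\varepsilon\to0$ we obtain points $x_\varepsilon\to x$ and covectors $p_\varepsilon$ with $H(x_\varepsilon,u(x_\varepsilon),p_\varepsilon)\le c$. By (A2) the $p_\varepsilon$ are bounded, and we pass to the limit along a subsequence.
\end{proof}

\begin{lemma}[Touching property]\label{touch}
Let $u$ be a subsolution at level $c_1$ and $v$ a supersolution at level $c_2$. If $u\le v$ on $M$ and $u(\bar x)=v(\bar x)$ for some $\bar x$, then $c_2\le c_1$.
\end{lemma}

\begin{proof}
Let $B$ be a closed coordinate ball centered at $\bar x$, and let $(x_\varepsilon,y_\varepsilon)$ maximize
\[
u(x)-v(y)-\frac{|x-y|^2}{2\varepsilon}-|x-\bar x|^2
\]
over $B\times B$. The maximum is nonnegative, so $|x_\varepsilon-y_\varepsilon|\to0$. Since $u\le v$, it follows that $x_\varepsilon,y_\varepsilon\to\bar x$. For small $\varepsilon$ and $p_\varepsilon=(x_\varepsilon-y_\varepsilon)/\varepsilon$ we therefore have
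\[
H\big(x_\varepsilon,u(x_\varepsilon),p_\varepsilon+2(x_\varepsilon-\bar x)\big)\le c_1,\qquad
H(y_\varepsilon,v(y_\varepsilon),p_\varepsilon)\ge c_2 .
\]
The first inequality and (A2) bound $p_\varepsilon$. Any limit point $p$ satisfies $c_2\le H(\bar x,u(\bar x),p)\le c_1$.
\end{proof}

\noindent\emph{A priori estimates}.

By (A1), (A2) and the compactness of $M$, the function $G_c$ is locally bounded and upper semicontinuous. It is nondecreasing in $c$, so $I_c$ is nonincreasing in $c$.

\begin{lemma}[Oscillation estimate]\label{osc}
Let $u\in C(M,\R)$ be a subsolution at level $c$ in $\Omega=\{u<\max u\}$. Then
\[
I_c(u(y),u(x))\le d(x,y)\quad\text{whenever }u(y)<u(x).
\]
In particular, $I_c(\min u,\max u)\le\ell$.
\end{lemma}

\begin{proof}
Let $J=u(M)$. The functions
\[
g_k(s)=\frac1k+\max_{t\in J}\big(G_c(t)-k|s-t|\big),\quad s\in J,
\]
are positive and continuous, and they decrease to $G_c$ by upper semicontinuity. Let $\Phi_k$ be a $C^1$ diffeomorphism of $\R$ with $\Phi_k'=1/g_k$ on $J$. By (V3) and the definition of $G_c$, the function $\Phi_k\circ u$ is a subsolution of $\|v_x\|=1$ in $\Omega$.

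Follow a minimizing geodesic from $y$ to $x$ up to the first point where $u$ equals $u(x)$. Before that point the geodesic lies in $\Omega$. Hence (V2) and continuity give
\[
\int_{u(y)}^{u(x)}\frac{ds}{g_k(s)}\le d(x,y).
\]
The lemma follows by monotone convergence.
\end{proof}

\begin{lemma}[Compactness]\label{cpt}
Every $(u,c)\in\cS$ satisfies $c\le m(\min u)$. For each $R>0$, the set $\{(u,c)\in\cS:\|u\|_0\le R\}$ is compact.
\end{lemma}

\begin{proof}
Testing with constants at a maximum point and at a minimum point of $u$ gives
\[
\min_xH(x,\max u,0)\le c\le m(\min u).
\]
Thus $c$ is bounded when $\|u\|_0\le R$. The functions $u$ are then equi-Lipschitz by (A2) and (V2). We conclude by the Arzel\`a-Ascoli theorem and (V1).
\end{proof}

\noindent\emph{Continua}.

Both parts of the next lemma are classical. The second is the continuation principle of Leray-Schauder and Browder \cite{Br}. A proof is included in the Appendix.

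\begin{lemma}\label{top}
Let $a\le b$.
\begin{itemize}
\item[(i)] If $\Gamma$ is a continuum, $f:\Gamma\to\R$ is continuous and $[a,b]\subset f(\Gamma)$, then $f(\Gamma')=[a,b]$ for some continuum $\Gamma'\subset\Gamma$.
\item[(ii)] Let $X$ be a nonempty closed convex subset of a Banach space, and let $\cF:[a,b]\times X\to X$ be continuous with relatively compact image. Then $\{(\theta,w):\cF(\theta,w)=w\}$ contains a continuum which projects onto $[a,b]$.
\end{itemize}
\end{lemma}

\section{Branches of solutions}

\subsection{The truncated problem}

As in \cite{JMT}, we freeze the unknown. For $w\in C(M,\R)$, let $\cR[w]$ be the solution $v$, given by (V4), of
\begin{equation}\label{res}
v-w(x)+H(x,w(x),v_x)=0,\quad x\in M .
\end{equation}

\begin{lemma}\label{resol}
The operator $\cR:C(M,\R)\to C(M,\R)$ is continuous and maps bounded sets to relatively compact sets.
\end{lemma}

\begin{proof}
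Let $\|w\|_0\le R$. By (V4), $v=\cR[w]$ satisfies $\|v\|_0\le C$ with $C$ depending only on $R$. Every $p\in D^+v(x)$ then satisfies $H(x,w(x),p)\le R+C$. By (A2) and (V2), the Lipschitz constant of $v$ is bounded in terms of $R$. This proves relative compactness.

If $w_n\to w$, then by (V1) every limit point of $\cR[w_n]$ solves (\ref{res}), and hence equals $\cR[w]$. This proves continuity.
\end{proof}

The next result needs no growth condition.

\begin{proposition}[Truncated branch]\label{trunc}
Let $a\le b<N$. There is a continuum $\Gamma\subset C(M,\R)\times\R$ with $\{\min w:(w,c)\in\Gamma\}=[a,b]$ and the following property. If $(w,c)\in\Gamma$ and $\theta=\min w$, then $w\le N$, $w$ is a solution at level $c$ in $\{w<N\}$, and
\begin{equation}\label{cbound}
\min_{(x,p)\in T^*M}H(x,\theta,p)\le c\le m(\theta).
\end{equation}
\end{proposition}

\begin{proof}
Let $X=\{w\in C(M,\R):a\le w\le N\}$, and define $\cF:[a,b]\times X\to X$ by
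\[
\cF(\theta,w)=\min\{\cR[w]+c(\theta,w),\,N\},\qquad c(\theta,w)=\theta-\min_M\cR[w].
\]
By Lemmas \ref{resol} and \ref{top}(ii), there is a continuum of fixed points $(\theta,w)$ which projects onto $[a,b]$. Let $\Gamma$ be its image under the continuous map $(\theta,w)\mapsto(w,c(\theta,w))$.

Consider such a fixed point, and write $c=c(\theta,w)$. Then $\min w=\theta<N$. In the open set $\{w<N\}$ we have $\cR[w]=w-c$, so (\ref{res}) says that $w$ is a solution at level $c$ there. This set contains the minimum points of $w$. At such a point, Lemma \ref{point} and the supersolution test with a constant give (\ref{cbound}).
\end{proof}

Since $\{w<\max w\}\subset\{w<N\}$, Lemma \ref{osc} applies to every $(w,c)\in\Gamma$.

\subsection{The global branch}

\begin{proposition}[Global branch]\label{branch}
Assume (O$_+$). There are continua $\cB_1\subset\cB_2\subset\cdots\subset\cS$ such that
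\[
\{\min u:(u,c)\in\cB_k\}=[-k,k].
\]
Hence $\cB=\bigcup_k\cB_k$ is connected, and $\min u$ takes every real value on $\cB$.
\end{proposition}

\begin{proof}
\textbf{Step 1}. Let $\cS_k=\{(u,c)\in\cS:|\min u|\le k\}$ and $m_k=\max_{|\theta|\le k}m(\theta)$. By (O$_+$), there is $N_k>k$ with $I_{m_k}(k,N_k)>\ell$. If Lemma \ref{osc} applies to a function $w$ at a level $c\le m_k$, and $\min w\le k$, then $\max w<N_k$.

This has two consequences. First, $\cS_k$ is compact by Lemma \ref{cpt}. Second, the continuum $\Gamma_k$ given by Proposition \ref{trunc} for $a=-k$, $b=k$, $N=N_k$ lies in $\cS_k$.

\textbf{Step 2}. For each $n$, repeated use of Lemma \ref{top}(i) gives continua
\[
\Gamma_n=\Gamma_n^n\supset\Gamma_n^{n-1}\supset\dots\supset\Gamma_n^1
\]
such that the range of $\min u$ on $\Gamma_n^k$ is $[-k,k]$. In particular $\Gamma_n^k\subset\cS_k$. The subcontinua of a compact metric space form a compact space for the Hausdorff distance \cite[Chapter IV]{Na}. Hence, along a diagonal subsequence of $n$, each $\Gamma_n^k$ converges to a continuum $\cB_k\subset\cS_k$. The inclusions and the ranges of $\min u$ pass to the limit.
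\end{proof}

\section{Application I: Existence of solutions of $H(x,u,u_x)=c$}

\noindent\emph{Proof of Theorem \ref{thE}(i) and (ii)}.
For each integer $N>\theta$, let $(w_N,c_N)$ be a pair given by Proposition \ref{trunc} with $a=b=\theta$. By (\ref{cbound}) and Lemma \ref{osc},
\begin{equation}\label{wN}
I_{m(\theta)}(w_N(y),w_N(x))\le d(x,y)\quad\text{whenever }w_N(y)<w_N(x).
\end{equation}

(i) Choose a continuous function $g$ with $g(s)\ge\max\{G_{m(\theta)}(s),1+s^2\}$. Then $\Phi(r)=\int_\theta^r ds/g(s)$ is a homeomorphism of $[\theta,+\infty]$ onto a compact interval. By (\ref{wN}), the functions $\Phi\circ w_N$ are $1$-Lipschitz, and their minimum is $0$. Along a subsequence they converge uniformly to some $v$, and $c_N\to c\le m(\theta)$ by (\ref{cbound}).

The function $u=\Phi^{-1}\circ v$ is continuous, with values in $[\theta,+\infty]$ and minimum $\theta$. On each compact subset of $\{u<+\infty\}$ the subsequence $w_N$ converges uniformly to $u$, so $w_N<N$ there for large $N$. By (V1), $u$ is a solution at level $c$ in $\{u<+\infty\}$.

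(ii) By (\ref{quant}), we can choose $N$ with $I_{m(\theta)}(\theta,N)>\ell$. Then (\ref{wN}) gives $\max w_N<N$. Hence $w_N$ is a solution at level $c_N$ on all of $M$. \hfill$\Box$

\medskip
Part (iii) is proved in Section \ref{secF}.

\section{Application II: The admissible set}

\subsection{Proof of Theorem \ref{thS}}

Let $\cB$ be the branch of Proposition \ref{branch}. The set $J$ of levels which occur on $\cB$ is a nonempty interval contained in $\Adm(H)$. Let $\varphi$ be a subsolution and $\psi$ a supersolution at the same level $c$. We show that $c\in J$.

\medskip
\noindent\textbf{Step 1}. \emph{$J$ contains a number $\le c$.} The continuous function $\min(u-\varphi)$ differs from $\min u$ by at most $\|\varphi\|_0$. It therefore changes sign on $\cB$, and vanishes at some $(u,c')\in\cB$. Then $\varphi\le u$ with equality at some point, and Lemma \ref{touch} gives $c'\le c$.

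\medskip
\noindent\textbf{Step 2}. \emph{$J$ contains a number $\ge c$.} Suppose not. Then every function on $\cB$ is a subsolution at level $c$. By (O$_-$), choose $\theta<\min\psi$ with $I_c(\theta,\min\psi)>\ell$. By Lemma \ref{osc}, a function $u$ on $\cB$ with $\min u=\theta$ satisfies $\max u<\min\psi$, so $\max(u-\psi)<0$. On the other hand, $\max(u-\psi)>0$ when $\min u$ is large. Hence $\max(u-\psi)=0$ at some $(u,c')\in\cB$. Lemma \ref{touch} gives $c\le c'$, a contradiction.

\medskip
Thus $c\in J$. Since a solution is both a subsolution and a supersolution, we obtain $J=\Adm(H)$, and with it (i) and (iii). Finally, $c_l$ is the infimum of the levels which have a subsolution, and $c_r$ is the supremum of the levels which have a supersolution. So (ii) follows from (i). \hfill$\Box$

\begin{remark}\label{alt}
Condition (O$_-$) was used only in Step 2. Theorem \ref{thS} remains true if it is replaced by $\sup_\theta\min_xH(x,\theta,0)=+\infty$ together with $H(x,u,p)\ge H(x,u,0)$, or more generally by
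\[
\sup_{\theta\in\R}\ \min_{(x,p)\in T^*M}H(x,\theta,p)=+\infty .
\]
Indeed, Lemma \ref{point}, applied at minimum points of the functions on $\cB$, then shows that $J$ is unbounded above.
\end{remark}

\subsection{A single level}

To solve the equation at a given level, it is enough to control the growth at that level.

\begin{proposition}[Unordered sub- and supersolutions]\label{single}
Let $\varphi$ be a subsolution and $\psi$ a supersolution at level $c$, both with values in $[a,b]$. If $I_c(-\infty,a)>\ell$ and $I_c(b,+\infty)>\ell$, then there is a solution at level $c$ whose range meets $[a,b]$.
\end{proposition}

\begin{proof}
If $a=b$, then $\varphi=\psi$ is a solution. Let $a<b$, and choose $N>\max\{|a|,|b|\}$ with $I_c(-N,a)>\ell$ and $I_c(b,N)>\ell$. Put
\[
\tilde H(x,u,p)=H\big(x,\max\{-N,\min\{u,N\}\},p\big).
\]
For $\tilde H$, the function $m$ and each of the functions $G_{c'}$ are bounded. So $\tilde H$ satisfies (O$_+$), and by Lemmas \ref{cpt} and \ref{osc} all its solutions have uniformly bounded oscillation. Consider the continuous function
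\[
\tau(u)=\frac{\max u-a}{\max u-\min u+b-a}.
\]
On the continuum $\cB_k$ associated with $\tilde H$, its range contains $[0,1]$ when $k$ is large. By Lemma \ref{top}(i), there is a continuum $\Gamma\subset\cB_k$ on which the range of $\tau$ is exactly $[0,1]$. All functions on $\Gamma$ satisfy $\max u\ge a$ and $\min u\le b$.

We have $u\le a$ where $\tau=0$, and $u\ge b$ where $\tau=1$. Hence each of $\min(u-\varphi)$ and $\max(u-\psi)$ vanishes somewhere on $\Gamma$. Since $\varphi$ and $\psi$ are also a subsolution and a supersolution for $\tilde H$, Lemma \ref{touch} shows that $\Gamma$ contains a level $\le c$ and a level $\ge c$. It therefore contains a pair $(u,c)$. Lemma \ref{osc} and the choice of $N$ give $|u|<N$, so $u$ solves (\ref{shj}).
\end{proof}

\subsection{Multiplicity}

For $H=H_0(x,p)+\lambda(x)u$ with $\lambda$ changing sign, the next result is due to Jin, Yan and Zhao \cite{JYZ} when $H_0$ is Tonelli; see Ni and Wang \cite{NW} for convex coercive $H_0$. The branch gives it without convexity.

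\begin{corollary}\label{two}
Assume (O$_+$) and (O$_-$). Suppose that there are $x_\pm\in M$ with $\min_pH(x_\pm,u,p)\to+\infty$ as $u\to\pm\infty$. Then $c_l$ is finite, $\Adm(H)=[c_l,+\infty)$, and there are at least two solutions at each level $c>c_l$.
\end{corollary}

\begin{proof}
Fix $c\in\R$. By Lemma \ref{point}, there is $R$ such that every solution at a level $\le c$ satisfies $u(x_+)\le R$ and $u(x_-)\ge-R$. By Lemma \ref{osc} and (O$_\pm$), these solutions are uniformly bounded. So $\{(u,c')\in\cS:c'\le c\}$ is compact by Lemma \ref{cpt}. Consequently $\Adm(H)$ has a least element, and on $\cS$ the level tends to $+\infty$ as $|\min u|\to+\infty$. Theorem \ref{thS} now gives $\Adm(H)=[c_l,+\infty)$.

Let $\varphi$ be a solution at level $c_l$, let $f(u)=\min(u-\varphi)$, and let $c>c_l$. By Lemma \ref{touch}, a solution with $f(u)=0$ has level at most $c_l$. If $\cB$ contained no pair $(u,c)$ with $f(u)>0$, then
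\[
\{(u,c')\in\cB:f(u)>0,\ c'>c\}=\{(u,c')\in\cB:f(u)\ge0,\ c'\ge c\}
\]
would be a nonempty proper subset of $\cB$ which is both open and closed. This is impossible. The same argument with $-f$ gives a second solution at level $c$, with $f(u)<0$.
\end{proof}

\section{Optimality of the Osgood conditions}

Fix $x_0\in M$ such that $\rho(x):=d(x,x_0)$ has maximum $\ell$. Since $M$ is connected, $\rho(M)=[0,\ell]$.

\subsection{An obstacle problem}

For $s>0$ and $\omega\in C(M,\R)$, consider
\begin{equation}\label{obs}
\max\{\|v_x\|-s,\ \omega(x)-v\}=0,\quad x\in M,
\end{equation}
and let
\[
A(\omega,s)=\{y\in M:\ \omega(x)\le\omega(y)+s\,d(x,y)\text{ for all }x\in M\}.
\]

\begin{lemma}\label{cone}
If $y\in A(\omega,s)$, then $v=\omega(y)+s\,d(\cdot,y)$ solves (\ref{obs}). If $A(\omega,s)=\{y\}$, there is no other solution.
\end{lemma}

\begin{proof}
The function $v$ is $s$-Lipschitz and $v\ge\omega$, so it is a subsolution. The supersolution inequality holds at $y$ because $v(y)=\omega(y)$. At $x\ne y$, the function $v$ decreases at rate $s$ along a minimizing geodesic from $x$ to $y$. Hence every $p\in D^-v(x)$ has $\|p\|\ge s$.

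Now let $A(\omega,s)=\{y\}$ and let $v$ be any solution. By (V2) and Lemma \ref{point}, $v$ is $s$-Lipschitz and $v\ge\omega$. Therefore every point where $v=\omega$ belongs to $A(\omega,s)$. Fix $x\in M$ and $\varepsilon>0$. A Lipschitz function on $M$ can be approximated uniformly by smooth functions with an arbitrarily small increase of the Lipschitz constant \cite{GW}. Applying this to $s'd(\cdot,x)$ with $s'<s$ close to $s$, we find a smooth $\eta$ with
\[
\|\eta_x\|<s,\qquad \|\eta-s\,d(\cdot,x)\|_0\le\varepsilon .
\]
At a minimum point of $v+\eta$, the supersolution test gives $v\le\omega$. So this point is $y$, and $v(y)=\omega(y)$. It follows that $v(x)\ge\omega(y)+s\,d(x,y)-2\varepsilon$. Let $\varepsilon\to0$. The opposite inequality follows from the Lipschitz bound.
\end{proof}

\subsection{Prescribing the admissible set}\label{secF}

Let $E\subset(0,+\infty)$ be an $F_\sigma$ set. Write $E=\bigcup_{n\ge1}E_n$ with $E_n$ compact, possibly empty. The set
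\[
Z=\big(\{0\}\times[0,+\infty)\big)\cup\big([0,\ell]\times\{0\}\big)\cup\bigcup_{n\ge1}\big(\{\ell/n\}\times E_n\big)
\]
is closed in the Euclidean plane. For $s>0$, define
\[
\omega_s(x)=-s\big(\ell+\rho(x)\big)-\frac\ell2\,\mathrm{dist}\big((\rho(x),s),Z\big).
\]
The distance in this formula is at most $s$, is $1$-Lipschitz in $s$, and vanishes for $x=x_0$. Hence
\[
-3\ell s\le\omega_s(x)\le-\ell s=\omega_s(x_0),\qquad
\omega_s(x)-\omega_{s'}(x)\ge\frac\ell2(s'-s)\quad\text{for }s<s'.
\]
Thus $s\mapsto\omega_s(x)$ is a decreasing homeomorphism of $(0,+\infty)$ onto $(-\infty,0)$. Denote its inverse by $F(x,\cdot)$. The function $F$ is continuous on $M\times(-\infty,0)$ and $(2/\ell)$-Lipschitz in its second variable, and
\begin{equation}\label{Fb}
\frac{|v|}{3\ell}\le F(x,v)\le\frac{|v|}{\ell}=F(x_0,v).
\end{equation}
Set
\[
K(x,v,q)=\max\{\|q\|,F(x,v)\},\quad (x,q)\in T^*M,\ v<0 .
\]

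\begin{proposition}\label{model}
The equation $K(x,v,v_x)=s$ has a solution $v:M\to(-\infty,0)$ if and only if $s\in E$.
\end{proposition}

\begin{proof}
Since $K>0$, there is no subsolution for $s\le0$. For $s>0$, the expressions $K-s$ and $\max\{\|q\|-s,\omega_s(x)-v\}$ have the same sign. So we are looking for negative solutions of (\ref{obs}) with $\omega=\omega_s$.

We claim that $y\in A(\omega_s,s)$ if and only if $(\rho(y),s)\in Z$. If $(\rho(y),s)\in Z$, then for all $x$,
\[
\omega_s(y)+s\,d(x,y)=-s\ell-s\rho(y)+s\,d(x,y)\ge-s\ell-s\rho(x)\ge\omega_s(x).
\]
Otherwise $\omega_s(y)+s\,d(x_0,y)<-s\ell=\omega_s(x_0)$. This proves the claim.

If $s\notin E$, then $A(\omega_s,s)=\{x_0\}$. By Lemma \ref{cone}, the only solution of (\ref{obs}) is $s(\rho-\ell)$, whose maximum is $0$. If $s\in E_n$, choose $y$ with $\rho(y)=\ell/n$. Then $y\in A(\omega_s,s)$, and Lemma \ref{cone} gives the solution
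\[
v=-s\ell-s\rho(y)+s\,d(\cdot,y)\le-s\rho(y)<0 .\qedhere
\]
\end{proof}

\noindent\emph{Proof of Theorem \ref{thE}(iii)}.
Take $E=\emptyset$ and $H(x,u,p)=K(x,-e^{-u},e^{-u}p)$. This Hamiltonian is convex in $p$ and satisfies (A1) and (A2). By (V3) and Proposition \ref{model}, $\Adm(H)=\emptyset$. By (\ref{Fb}), we have $m(\theta)=e^{-\theta}/\ell$ and $G_{m(\theta)}(u)=m(\theta)e^u$ for $u\ge\theta$. Hence $I_{m(\theta)}(\theta,+\infty)=\ell$. \hfill$\Box$

\medskip
\noindent\emph{Proof of Theorem \ref{thF}}.
By Lemma \ref{cpt}, $\cS$ is a countable union of compact sets, and so is its projection $\Adm(H)$. Conversely, let $E'\subset\R$ be an $F_\sigma$ set. Construct $K$ from $E=\exp(E')$, and let
\[
H(x,u,p)=\log K(x,-e^{-u},e^{-u}p)=\max\big\{\log\|p\|-u,\ \log F(x,-e^{-u})\big\}.
\]
Since $K>0$, $H$ is continuous, and it clearly satisfies (A2). By (V3) and Proposition \ref{model}, $\Adm(H)=E'$. The function $u\mapsto\log F(x,-e^{-u})$ is locally Lipschitz. By (\ref{Fb}), the absolute value of its derivative is almost everywhere at most
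\[
\frac{(2/\ell)e^{-u}}{e^{-u}/(3\ell)}=6 .
\]
So $H$ is $6$-Lipschitz in $u$. \hfill$\Box$

\subsection{Proof of Theorem \ref{thO}}

In this proof, $G_c$ and $I_c$ refer to the Hamiltonian $h(u,\|p\|)$.

\medskip
\noindent\textbf{Step 1}. \emph{Sufficiency.} Each $H\in\cH(h)$ satisfies (A1) and (A2), and inherits (O$_+$) or (O$_-$) from $h$. So Theorem \ref{thE} gives sufficiency in (i), and Theorem \ref{thS} covers the first alternative in (ii).

Suppose that $\sup_{u\ge0}h(u,0)=+\infty$. Then each $G_c$ vanishes on intervals arbitrarily far to the right, so (O$_+$) holds. Since $H(x,u,p)\ge h(u,0)$, Remark \ref{alt} shows that $\Adm(H)$ is an interval.

\medskip
\noindent\textbf{Step 2}. \emph{Two auxiliary functions.} If $1/G_{c_0}$ is integrable on a closed half-line, then $G_{c_0}>0$ almost everywhere on it. By continuity, $h(u,0)\le c_0$ on the whole half-line.

On any interval where $h(u,0)\le c_0$, let $g(u)>0$ be the unique root $r$ of
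\[
h(u,r)+\frac r{1+r}=c_0+1 .
\]
The left side is continuous and strictly increasing in $r$, so $g$ is continuous. Moreover,
\begin{equation}\label{gg}
c_0<h(u,g(u))<c_0+1,\qquad G_{c_0}(u)\le g(u)\le G_{c_0+1}(u).
\end{equation}

We also note that every nondecreasing function $\kappa:(0,+\infty)\to\R$ is bounded above by a continuous, strictly increasing, convex and superlinear function $\chi$ defined on $[0,+\infty)$. One may take
\begin{equation}\label{chi}
\chi(s)=\kappa(1)+s^2+\sum_{n\ge1}\big(\kappa(n+1)-\kappa(n)\big)\max\{s-n+1,0\}.
\end{equation}

\medskip
\noindent\textbf{Step 3}. \emph{Necessity.} There are two cases to consider.

\medskip
\noindent\textbf{Case I}: (O$_+$) fails.

Choose $c_0$ and $\theta$ with $I_{c_0}(\theta,+\infty)<+\infty$, and define $g$ on $[\theta,+\infty)$ as in Step 2. By (\ref{gg}) we may set
\[
\Phi(u)=-\Big(\int_u^{+\infty}\frac{dt}{g(t)}\Big)^{1/2},\quad u\ge\theta .
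\]
Extend $\Phi$ affinely to a $C^1$ increasing diffeomorphism $\R\to(-\infty,0)$. Then $\Phi'(u)g(u)\to+\infty$ as $u\to+\infty$. For $s>0$, let
\[
\kappa(s)=\sup\{h(u,r):\ \Phi(u)\ge-3\ell s,\ \Phi'(u)r\le s\}.
\]
For large $u$ the constraints force $r\le g(u)$, and hence $h(u,r)<c_0+1$. The remaining pairs $(u,r)$ lie in a compact set. So $\kappa$ is finite, and it is nondecreasing. With $\chi$ from (\ref{chi}) and $K$ from Section \ref{secF}, put
\[
H(x,u,p)=\chi\big(K(x,\Phi(u),\Phi'(u)p)\big).
\]
This Hamiltonian is continuous, and convex and superlinear in $p$.

If $K(x,\Phi(u),\Phi'(u)p)=s$, then $\Phi'(u)\|p\|\le s$, and $\Phi(u)\ge-3\ell s$ by (\ref{Fb}). Hence
\[
h(u,\|p\|)\le\kappa(s)\le\chi(s)=H(x,u,p),
\]
that is, $H\in\cH(h)$. By (V3) and Proposition \ref{model}, $\Adm(H)=\chi(E)$. The choice $E=\emptyset$ completes the proof of (i). The choice $E=\{1,2\}$ gives a disconnected admissible set.

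\medskip
\noindent\textbf{Case II}: (O$_+$) holds, (O$_-$) fails, and $\sup_{u\ge0}h(u,0)<+\infty$.

Choose $c_0$ and $\theta$ with $I_{c_0}(-\infty,\theta)<+\infty$. By Step 2, $h(\cdot,0)$ is bounded above on $(-\infty,\theta]$, and hence on $\R$. After increasing $c_0$, we can therefore define $g$ on all of $\R$. By (\ref{gg}) and (O$_+$), $\Psi(u)=\int_{-\infty}^u dt/g(t)$ is a $C^1$ increasing diffeomorphism $\R\to(0,+\infty)$. So is $\Phi=\Psi^{1/2}+\Psi^2$, and
\[
\Phi'(u)g(u)=\tfrac12\Psi(u)^{-1/2}+2\Psi(u)\to+\infty\quad\text{as }|u|\to+\infty .
\]

Choose a smooth function $w$ on $M$ with $w(x_0)>\min w+3\ell$, and let $\mu(s)=\min_M(w+s\rho)$. Since $\mu(3)\le\min w+3\ell<w(x_0)$, the minimum defining $\mu(3)$ is attained where $\rho>0$. Thus $\mu(1)\le\mu(2)<\mu(3)$. Hence there is a decreasing homeomorphism $\alpha$ of $\R$ with
\[
\alpha(1)=1-\mu(1),\qquad\alpha(2)=-\mu(2),\qquad\alpha(3)=-\tfrac12\big(\mu(2)+\mu(3)\big).
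\]
Define
\[
\tilde K(x,u,p)=\max\big\{\|\Phi'(u)p-w_x(x)\|,\ \alpha^{-1}\big(\Phi(u)-w(x)+4\rho(x)\big)\big\}.
\]

Let $0<s<4$. The substitution $v=\Phi(u)-w$ turns $\tilde K(x,u,u_x)=s$ into (\ref{obs}) with $\omega=\alpha(s)-4\rho$, subject to the constraint $v+w>0$. Here $A(\omega,s)=\{x_0\}$, so by Lemma \ref{cone} the only candidate is $v=\alpha(s)+s\rho$. Consequently $s\in\Adm(\tilde K)$ if and only if $\alpha(s)+\mu(s)>0$. This holds for $s=1$ and $s=3$, and fails for $s=2$.

As in Case I, the function
\[
\kappa(s)=\sup\{h(u,r):\ \Phi'(u)r\le s+\max_M\|w_x\|\},\quad s\ge0,
\]
is finite and nondecreasing, and $\chi$ from (\ref{chi}) dominates it on $[0,+\infty)$. Then $H=\chi\circ\tilde K$ belongs to $\cH(h)$ and is convex and superlinear in $p$. Its admissible set contains $\chi(1)$ and $\chi(3)$, but not $\chi(2)$. This completes the proof of (ii). \hfill$\Box$

\subsection{Proof of Corollary \ref{corL}}

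Fix a smooth function $a:M\to[0,1]$ which vanishes somewhere and equals $1$ on a nonempty open set $U$. Fix also a smooth function $\eta\ge0$ supported in $U$, with $\|\eta_x\|<1$ and $\delta:=\max\eta>0$.

\begin{lemma}\label{mech}
Let $\beta$ be an increasing homeomorphism of $[0,+\infty)$, and let $f:\R\to(0,+\infty)$ be continuous with $\int_\R du/\beta^{-1}(f(u))\le\delta$. Then $H=\beta(\|p\|)-a(x)f(u)$ has no admissible constant.
\end{lemma}

\begin{proof}
Let $(u,c)\in\cS$. Lemma \ref{point} at a zero of $a$ gives $c\ge0$. Let $\Phi$ be a primitive of $1/(\beta^{-1}\circ f)$, and let $v=\Phi\circ u$. Since $\max v-\min v<\delta$, we have $\min(v-\eta)<\min v$. So $v-\eta$ attains its minimum at a point $y\in U$. The covector $p=\eta_x(y)/\Phi'(u(y))$ satisfies $\beta(\|p\|)<f(u(y))$. The supersolution test and (V3) give $c\le H(y,u(y),p)<0$, a contradiction.
\end{proof}

\noindent\emph{Proof of Corollary \ref{corL}}.
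By Fubini's theorem,
\[
\int_{\beta(1)}^{+\infty}\frac{ds}{\beta^{-1}(s)}=\int_1^{+\infty}\frac{\beta(r)-\beta(1)}{r^2}\,dr .
\]
If $H\ge\beta(\|p\|)-C(1+|u|)$, then $G_c(u)\le\beta^{-1}(|c|+C+C|u|)$. Hence (\ref{beta}) implies (O$_+$) and (O$_-$). If (\ref{beta}) fails, take $f(u)=\Lambda+\lambda|u|$. Then
\[
\int_\R\frac{du}{\beta^{-1}(f(u))}=\frac2\lambda\int_\Lambda^{+\infty}\frac{ds}{\beta^{-1}(s)}\le\delta
\]
for large $\Lambda$, and Lemma \ref{mech} applies. \hfill$\Box$

\begin{remark}
The threshold is also visible among smooth Tonelli Hamiltonians. Consider
\[
H=\|p\|^2-\Lambda\,a(x)(1+u^2)\log^{2+\varepsilon}(2+u^2),\quad\Lambda>0 .
\]
For $\varepsilon=0$, conditions (O$_\pm$) hold and Theorem \ref{thS} applies for every $\Lambda$. For $\varepsilon>0$ and $\Lambda$ large, $\Adm(H)=\emptyset$ by Lemma \ref{mech}.
\end{remark}

\section{Appendix: Proof of Lemma \ref{top}}

If $a=b$, then (i) is trivial and (ii) is Schauder's fixed point theorem. Let $a<b$. We use the cut wire theorem \cite[Theorem 5.2]{Na}: if $P$ and $Q$ are closed subsets of a compact metric space $Y$, and no connected component of $Y$ meets both, then $Y$ is the union of two disjoint closed sets containing $P$ and $Q$ respectively.

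(i) Let $Y=f^{-1}([a,b])$. It suffices to find a component of $Y$ which meets both $f^{-1}(a)$ and $f^{-1}(b)$. If there is none, split $Y$ into disjoint closed sets $Y_a\supset f^{-1}(a)$ and $Y_b\supset f^{-1}(b)$. Then $Y_a\cup\{f\le a\}$ and $Y_b\cup\{f\ge b\}$ are disjoint nonempty closed sets which cover $\Gamma$. This contradicts connectedness.

(ii) We follow the argument of Solan and Solan \cite{SS}. The set $Y=\{(\theta,w):\cF(\theta,w)=w\}$ is compact. If no component of $Y$ projects onto $[a,b]$, split $Y$ into disjoint closed sets $Y_a\supset Y\cap\{\theta=a\}$ and $Y_b\supset Y\cap\{\theta=b\}$. By Urysohn's lemma, there is a continuous $\zeta:[a,b]\times X\to[a,b]$ with $\zeta=b$ on $Y_a$ and $\zeta=a$ on $Y_b$.

By Schauder's theorem, the map $(\zeta,\cF)$ has a fixed point $(\theta,w)$, which lies in $Y$. If it lies in $Y_a$, then $\theta=b$, so it also lies in $Y_b$. If it lies in $Y_b$, then $\theta=a$, so it also lies in $Y_a$. Both cases are impossible. \hfill$\Box$

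\begin{thebibliography}{99}

\bibitem{AAM} H. Amann, A. Ambrosetti and G. Mancini, Elliptic equations with noninvertible Fredholm linear part and bounded nonlinearities, Math. Z. 158 (1978), 179--194.

\bibitem{Ba} G. Barles, Solutions de viscosit\'e des \'equations de Hamilton-Jacobi, Springer, 1994.

\bibitem{Br} F. E. Browder, On continuity of fixed points under deformations of continuous mappings, Summa Brasil. Math. 4 (1960), 183--191.

\bibitem{CL} M. G. Crandall and P.-L. Lions, Viscosity solutions of Hamilton-Jacobi equations, Trans. Amer. Math. Soc. 277 (1983), 1--42.

\bibitem{GW} R. E. Greene and H. Wu, $C^\infty$ approximations of convex, subharmonic, and plurisubharmonic functions, Ann. Sci. \'Ecole Norm. Sup. (4) 12 (1979), 47--84.

\bibitem{Is} H. Ishii, Perron's method for Hamilton-Jacobi equations, Duke Math. J. 55 (1987), 369--384.

\bibitem{JYZ} L. Jin, J. Yan and K. Zhao, Nonlinear semigroup approach to Hamilton-Jacobi equations---a toy model, Minimax Theory Appl. 8 (2023).

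\bibitem{JMT} W. Jing, H. Mitake and H. V. Tran, Generalized ergodic problems: existence and uniqueness structures of solutions, J. Differential Equations 268 (2020), 2886--2909; arXiv:1902.05034.

\bibitem{LPV} P.-L. Lions, G. Papanicolaou and S. R. S. Varadhan, Homogenization of Hamilton-Jacobi equations, unpublished manuscript, 1987.

\bibitem{LTZ} G. Liu, S. N. T. Tu and J. Zhang, Quantitative homogenization for static contact Hamilton-Jacobi equations, arXiv:2604.02693.

\bibitem{Na} S. B. Nadler, Jr., Continuum Theory: An Introduction, Marcel Dekker, 1992.

\bibitem{NW} P. Ni and L. Wang, A nonlinear semigroup approach to Hamilton-Jacobi equations---revisited, J. Differential Equations 403 (2024), 272--307.

\bibitem{NWY} P. Ni, L. Wang and J. Yan, A representation formula of the viscosity solution of the contact Hamilton-Jacobi equation and its applications, arXiv:2101.00446.

\bibitem{SS} E. Solan and O. N. Solan, Browder's theorem through Brouwer's fixed point theorem, Amer. Math. Monthly 130 (2023).

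\bibitem{WWY} K. Wang, L. Wang and J. Yan, Variational principle for contact Hamiltonian systems and its applications, J. Math. Pures Appl. 123 (2019), 167--200; arXiv:1702.04451.

\bibitem{WY} K. Wang and J. Yan, Ergodic problems for contact Hamilton-Jacobi equations, arXiv:2107.11554.

\bibitem{WYo} L. Wang and J. Yan, Weak KAM theory for general Hamilton-Jacobi equations III: the variational principle under Osgood conditions, arXiv:1408.3790.

\end{thebibliography}

\end{document}
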